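\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dee}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the two center syzygy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dullin and Montgomery showed that the syzygy sequences of regular orbits in
Euler's problem of two fixed centers are Sturmian, and tabulated the slopes
that occur at each energy. We prove both statements, for all masses, using
only calculus. The sequences come from merging two arithmetic progressions.
The tables depend on the monotonicity of the rotation number, which they
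conjectured and which Pinzari obtained through a Kepler limit and complex
analysis. Here the monotonicity that the tables require follows from one
fractional linear substitution and Chebyshev's integral inequality.
\end{abstract}

\maketitle

\section{Introduction}

Morse and Hedlund \cite{MH} gave the name ``Sturmian'' to the sequences that
record how a straight line crosses a square grid. In celestial mechanics a
natural record of a planar three-body motion is its list of collinear
instants, or syzygies, each labelled by the body in the middle; see for
example \cite{MM}. Dullin and Montgomery \cite{DM} found that the two kinds of
record agree when two of the bodies are held fixed. Their theorem has two
parts. The first says that the syzygy sequences on a regular torus are
Sturmian, with slope the rotation number $W$ of the torus. The second gives
the range of $W$ at each energy.

The proof in \cite{DM} uses action-angle variables for the first part. For the
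second it uses the bifurcation diagram of \cite{WDR} and four period formulas
in Legendre's normal form. The tabulated ranges are read off from boundary
values of $W$, so they rest on the monotonicity of $W$ at fixed energy, which
in general is left there as a conjecture. The hard case for the tables is that
of satellite orbits, where $W$ is a quotient of two increasing functions. Kim
\cite[Lemma 3.7]{Kim} treated part of this case with power series. Pinzari
\cite{Pin} settled the conjecture by means of a new period formula, derived
from Kepler orbits for some parameter values and extended to the others by the
theory of elliptic functions.

Here we prove both parts directly from the separated equations of motion. As
in \cite{DM}, the first part comes from a symmetry that spaces the syzygies
evenly. As in \cite{Pin}, we view the two periods as values of one function of
a mass parameter and compare their logarithmic derivatives. The simplification
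is to write that function in Gauss's form
$\int_0^\infty \dee s/\sqrt{s(s+\alpha)(s+\beta)}$. A single real substitution
produces this form, and in it the comparison is an instance of Chebyshev's
inequality (Lemmas \ref{lem:period} and \ref{lem:mono}). No result of the
papers just cited is used.

\section{Symbolic dynamics}

\begin{defn}
Let $W>0$. An intercept $b\in\R$ is \emph{admissible} if $b+kW\notin\Z$ for
all $k\in\Z$. The \emph{Sturmian sequence} of slope $W$ and admissible
intercept $b$ is
\begin{equation}\label{sturm}
  n_k=\lfloor b+kW\rfloor-\lfloor b+(k-1)W\rfloor,\qquad k\in\Z .
\end{equation}
\end{defn}

Thus $n_k$ counts the integers between $b+(k-1)W$ and $b+kW$. In terms of
fractional parts $n_k=\lfloor W+\{b+(k-1)W\}\rfloor$, which is the form used
in \cite{DM}.

Rational slopes $W=p/q$, always in lowest terms, are allowed. For these,
choose $l$ with $lp\equiv\lfloor qb\rfloor \pmod q$. Then
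$n_k=\lfloor (k+l)p/q\rfloor-\lfloor (k+l-1)p/q\rfloor$, so the sequence has
period $q$ and, up to a shift, does not depend on $b$.

\section{The two center problem and its tori}

After a scaling and a reflection we may place masses $m_1\ge m_2>0$ at
$(-1,0)$ and $(1,0)$. A particle at distances $r_1,r_2$ from them has energy
\[
  H=\tfrac12(p_x^2+p_y^2)-\frac{m_1}{r_1}-\frac{m_2}{r_2}.
\]
Fix a value $h$ of $H$ and put
\[
  M=m_1+m_2,\qquad \delta=m_1-m_2,\qquad V_m(z)=mz+hz^2 .
\]
The elliptic coordinates $x+iy=\cosh(\lambda+i\nu)$, with $\lambda\in\R$ and
$\nu\in\R/2\pi\Z$, cover the plane twice, branching at the centers. (The angle
in \cite{DM} is $\pi/2-\nu$.) We have $r_1=\cosh\lambda+\cos\nu$,
$r_2=\cosh\lambda-\cos\nu$ and
$\dee x^2+\dee y^2=r_1r_2(\dee\lambda^2+\dee\nu^2)$. Therefore
\[
  r_1r_2(H-h)=H_\lambda+H_\nu,\qquad
  H_\lambda=\tfrac12p_\lambda^2-V_M(\cosh\lambda),\quad
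  H_\nu=\tfrac12p_\nu^2+V_\delta(\cos\nu).
\]
In the time $\tau$ given by $\dee t=r_1r_2\,\dee\tau$, a motion of energy $h$
is thus a pair of independent motions of $H_\lambda$ and $H_\nu$, with
opposite energies $-g$ and $g$:
\begin{equation}\label{sep}
  \tfrac12\lambda'^2=V_M(\cosh\lambda)-g,\qquad
  \tfrac12\nu'^2=g-V_\delta(\cos\nu).
\end{equation}
The constant $g$ is the value of Euler's second integral $G$, and the
regularized level set $(G,H)=(g,h)$ is the product of the two curves
\eqref{sep}. On it, away from collision,
$\dee H_\lambda=\cosh^2\!\lambda\,\dee H-\dee G$ and
$\dee H_\nu=\dee G-\cos^2\!\nu\,\dee H$. So $(G,H)$ is critical exactly where
one of the two factors is at an equilibrium.

\begin{defn}\label{def:torus}
A \emph{regular torus} is a compact component of such a level set that has no
critical points, that is, a product of nonconstant closed orbits of
$H_\lambda$ and $H_\nu$. If their least periods are $T_\lambda$ and $T_\nu$,
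its \emph{rotation number} is $W=T_\nu/T_\lambda$.
\end{defn}

For $h<0$ and $m\ge0$ set
\begin{equation}\label{cm}
  c_m=\max_{|z|\le1}V_m(z)=
  \begin{cases} h+m, & m\ge 2|h|,\\ m^2/(4|h|), & m\le 2|h|.\end{cases}
\end{equation}
This increases strictly with $m$, so $0\le c_\delta<c_M$.

\begin{lem}\label{lem:tori}
Regular tori occur only for $h<0$, and they are the following.
\[
\begin{array}{c|c|c|c}
\text{type} & \text{values of } g & \lambda & \nu\\ \hline
\mathrm{S1} & h-\delta<g<\min(c_\delta,h+M)
   & \text{oscillates about } 0 & \text{oscillates about } \pi\\
\mathrm{S2} & h+\delta<g<\min(c_\delta,h+M)
   & \text{oscillates about } 0 & \text{oscillates about } 0\\
\mathrm{L} & c_\delta<g<h+M
   & \text{oscillates about } 0 & \text{rotates}\\
\mathrm{P} & h+M<g<\max_{z\ge1}V_M(z)
   & \text{never vanishes} & \text{rotates}
\end{array}
\]
The oscillations listed are symmetric, and those of $\nu$ have amplitude less
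than $\pi$.
\end{lem}

The letters stand for satellite, lemniscate and planetary. Type S means S1 or
S2.

\begin{proof}
If $h\ge0$ then $\lambda''=(M+2h\cosh\lambda)\sinh\lambda$ has the sign of
$\lambda$, which excludes a positive maximum and a negative minimum. So let
$h<0$, making each $V_m$ a concave parabola. A nonconstant closed orbit of
$\frac12\xi'^2=U(\xi)$ lies over an interval of positivity of $U$ with simple
zeros at both ends, or over the whole circle if $U>0$ there.

Consider $\lambda$. If $g<V_M(1)=h+M$, then $V_M-g$ has just one zero in
$(1,\infty)$ and it is simple, so $\lambda$ oscillates about $0$. If
$g=V_M(1)$, any interval of positivity ends at the multiple zero $\lambda=0$.
If $g>V_M(1)$, closed orbits exist exactly when $g<\max_{z\ge1}V_M$, and they
avoid $\lambda=0$. In that case the vertex of $V_M$ is to the right of $1$, so
$g>V_M(1)=c_M>c_\delta$.

Consider $\nu$. If $g>c_\delta$ it rotates. If $g=c_\delta$ then $U\ge0$ has
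zeros, all multiple. If $g<c_\delta$, then $V_\delta-g$ has simple zeros
$z_1<z_2$ with $z_1<1$ and $z_2>-1$. The part of $[-1,1]$ where $V_\delta<g$
consists of $[-1,z_1)$, present when $g>V_\delta(-1)=h-\delta$, and $(z_2,1]$,
present when $g>V_\delta(1)=h+\delta$. These give the oscillations about $\pi$
and $0$.
\end{proof}

\subsection{Windows and syzygies}
A syzygy is a zero of $y=\sinh\lambda\sin\nu$. It has symbol 1 in the window
$x<-1$, where $\nu=\pi$; symbol 2 in the window $x>1$, where $\nu=0$; and
symbol 3 in the window $|x|<1$, where $\lambda=0$. A collision is a
simultaneous zero of $\lambda$ and $\sin\nu$.

\section{Main results: the syzygy sequences and their slopes}

The following are Theorems 1 and 2 of \cite{DM}. We have added the borderline
energies and the separate range for the lighter center.

\begin{thm}\label{thm:per}
A collision-free orbit on a regular torus is periodic if and only if $W$ is
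rational, $W=p/q$. Over one period of the regularized motion its syzygies form
the cyclic word
\[
\begin{array}{ll}
\text{type L:} & 1\,3^{n_1}\,2\,3^{n_2}\cdots1\,3^{n_{2q-1}}\,2\,3^{n_{2q}},\\[2pt]
\text{type S:} & 1\,3^{n_1}\,1\,3^{n_2}\cdots1\,3^{n_{2q}}
   \quad\text{or}\quad 2\,3^{n_1}\,2\,3^{n_2}\cdots2\,3^{n_{2q}},\\[2pt]
\text{type P:} & (12)^q,
\end{array}
\]
where $(n_k)$ is a Sturmian sequence of slope $p/q$. In types L and S the word
has length $2(p+q)$.
\end{thm}

The second theorem covers aperiodic orbits too, and says which slopes occur.
Put
\[
  h_\lambda=-M/2,\qquad h_*=-(\sqrt{m_1}+\sqrt{m_2})^2/2<h_\lambda .
\]

\begin{thm}\label{thm:all}
\emph{(a)} The syzygy sequences of the collision-free orbits on a regular
torus with rotation number $W$ are exactly
\[
\begin{array}{ll}
\text{type L:}  & \dots1\,3^{n_1}\,2\,3^{n_2}\,1\,3^{n_3}\,2\dots,\\[2pt]
\text{type S1:} & \dots1\,3^{n_1}\,1\,3^{n_2}\,1\,3^{n_3}\,1\dots,\\[2pt]
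\text{type S2:} & \dots2\,3^{n_1}\,2\,3^{n_2}\,2\,3^{n_3}\,2\dots,\\[2pt]
\text{type P:}  & \dots121212\dots,
\end{array}
\]
where $(n_k)$ runs through the Sturmian sequences of slope $W$ with all
admissible intercepts.

\emph{(b)} At fixed energy $h$ the rotation numbers in types L and S are given
by continuous functions $W_L(g)$ and $W_S(g)$, written out in \eqref{W}. They
fill exactly the following open intervals.
\[
\begin{array}{c|c|c}
\text{type} & \text{energy} & \text{range of } W\\ \hline
\mathrm L & h_\lambda\le h<0 & (0,\ \infty)\\
\mathrm L & h_*<h<h_\lambda & (W_L(h+M),\ \infty)\\ \hline
\mathrm S & h_*\le h<0 & (W_S(h-\delta),\ \infty)\\
\mathrm S & h<h_* & (W_S(h-\delta),\ W_S(h+M))
\end{array}
\]
Type L is absent for $h\le h_*$. Type S1 attains the whole S range. Type S2
occurs exactly for $h<-\delta/2$, and its range is obtained on replacing
$h-\delta$ by $h+\delta$.
\end{thm}

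In the notation of \cite{DM}, $h+M=\kappa_{++}$ and $h-\delta=\kappa_{--}$.
When all energies are taken together the masses drop out of the answer.

\begin{cor}\label{cor:all}
The slopes realized in type L are all $W>0$. The slopes realized in type S1,
and in type S2, are exactly the $W>1$. In particular no sequence in
Theorem~\ref{thm:all} contains $11$ or $22$.
\end{cor}

The inequality $W>1$ was checked numerically in \cite{DM}; for the critical
orbits bounding the satellite region see \cite[Proposition 1.1]{Kim}.

\section{Heart of the proof}

\begin{lem}\label{lem:clock}
Along an orbit on a regular torus the zeros of $\sin\nu(\tau)$ form an
arithmetic progression of step $T_\nu/2$. In types S and L the zeros of
$\lambda(\tau)$ form an arithmetic progression of step $T_\lambda/2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tori} the closed $\nu$-orbit has exactly two points with
$\sin\nu=0$, and they cut it into two arcs. Whether $\nu$ oscillates or
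rotates, the reflection $(\nu,\nu')\mapsto(-\nu,\nu')$ exchanges these arcs
and preserves $\dee\tau=|\dee\nu/\nu'|$. So each arc takes half a period. The
argument for $\lambda$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(a)]
Since $\dee t/\dee\tau\ge\sin^2\nu$, the time $t$ runs through $\R$ when
$\tau$ does, and we may list the syzygies using $\tau$. Choose its origin so
that $\sin\nu$ vanishes at the times $\tau_k=kT_\nu/2$. The symbols at these
times are all 1 in type S1 and all 2 in type S2. They alternate in types L and
P, and there we let $\tau_0$ carry a 1. Type P has no further syzygies.

In types S and L there is, by Lemma \ref{lem:clock}, a number $b$ such that
\[
  \lambda(\tau)=0\iff b+2\tau/T_\lambda\in\Z .
\]
At $\tau=\tau_k$ the quantity on the right is $b+kW$. Hence the orbit is
collision-free exactly when $b$ is admissible, and then the number of 3s
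between $\tau_{k-1}$ and $\tau_k$ is the $n_k$ of \eqref{sturm}. Every $b$
occurs, because the torus is a product: we may translate $\lambda(\tau)$ in
time and leave $\nu(\tau)$ alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
A state of the particle has only two lifts, so an orbit is periodic exactly
when its lift is. This happens exactly when $W=p/q$, and the least period of
the lift is then $qT_\nu=pT_\lambda$. One period contains $2q$ of the times
$\tau_k$ and, in types S and L, $2p$ zeros of $\lambda$. Now apply
Theorem~\ref{thm:all}(a).
\end{proof}

\section{The periods and their ratio}

Fix $h<0$. For $m\ge0$ and $g\le c_m$ put
\[
  D_m=\sqrt{m^2+4gh},\qquad \alpha_m=2D_m,\qquad \beta_m=D_m-g-h .
\]
At $g=c_m$ the first case of \eqref{cm} gives $D_m=m+2h\ge0$ and $\beta_m=0$.
The second gives $D_m=0$ and $\beta_m=|h|-c_m\ge0$. All three quantities grow
strictly as $g$ decreases. So $\alpha_m$ and $\beta_m$ are positive for
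$g<c_m$, and at least one of them vanishes at $c_m$. For $g<c_m$ define
\[
  F_m(g)=\int_0^\infty f_m(s)\,\dee s,\qquad
  f_m(s)=\frac{4}{\sqrt{2s(s+\alpha_m)(s+\beta_m)}} .
\]

\begin{lem}\label{lem:period}
In types S and L we have $T_\lambda=F_M(g)$. In both types S1 and S2 we have
$T_\nu=F_\delta(g)$.
\end{lem}

\begin{proof}
For $\lambda$ let $(z,m)=(\cosh\lambda,M)$. For $\nu$ let
$(z,m)=(-\cos\nu,-\delta)$ in type S1 and $(z,m)=(\cos\nu,\delta)$ in type S2.
In each case $g<c_{|m|}$, and we write $D,\alpha,\beta$ for the quantities
with index $|m|$. By \eqref{sep},
\[
  z'^2=2(z^2-1)\bigl(V_m(z)-g\bigr).
\]
In a quarter period $z$ moves monotonically from $1$ to the first zero of
$V_m-g$ that it meets. Along the way $z>-1$, and $z-1$ has the sign of
$A=h+m-g$. We send the starting point to infinity, as in the classical
reduction of a quartic to a cubic \cite[\S20.6]{WW}, by setting
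\[
  u=A\,\frac{z+1}{z-1}>0,\qquad z=\frac{u+A}{u-A}.
\]
Then
\[
  z'=\frac{-2Au'}{(u-A)^2},\qquad z^2-1=\frac{4Au}{(u-A)^2},\qquad
  V_m(z)-g=A\,\frac{(u+g+h)^2-D^2}{(u-A)^2},
\]
where the last identity uses $A(h-m-g)=(g+h)^2-D^2$. Hence
\[
  u'^2=2u(u-\beta)(u-\beta+\alpha),
\]
and during the quarter period $u$ falls from $+\infty$ to the largest root
$\beta$. Integrate $\dee\tau=|\dee u/u'|$ and put $s=u-\beta$.
\end{proof}

When $\nu$ rotates we take its period straight from \eqref{sep}:
\[
  R(g)=\int_0^{2\pi}\frac{\dee\nu}{\sqrt{2(g-V_\delta(\cos\nu))}},
  \qquad g>c_\delta .
\]
So the rotation numbers in types S and L are values of the continuous
functions
\begin{equation}\label{W}
  W_S=\frac{F_\delta}{F_M}\ \text{ on }(-\infty,c_\delta),\qquad
  W_L=\frac{R}{F_M}\ \text{ on }(c_\delta,c_M).
\end{equation}

\begin{lem}\label{lem:mono}
The function $W_L$ decreases strictly from $\infty$ to $0$. The function $W_S$
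is greater than $1$, increases strictly, and tends to $\infty$ as
$g\to c_\delta$.
\end{lem}

\begin{proof}
The integrands show that $F_m$ increases strictly with $g$ and that $R$
decreases strictly. By monotone convergence $F_m\to\infty$ as $g\to c_m$ and
$R\to\infty$ as $g\to c_\delta$, since in each case the radicand acquires a
multiple zero. As $F_M(c_\delta)$ and $R(c_M)$ are finite and positive, this
proves the assertion about $W_L$ and gives the limit of $W_S$.

Now let $g<c_\delta$. From $D_\delta<D_M$ we get $\alpha_\delta<\alpha_M$ and
$\beta_\delta<\beta_M$. Therefore
\[
  \rho(s)=\frac{f_\delta(s)}{f_M(s)}
  =\sqrt{\frac{s+\alpha_M}{s+\alpha_\delta}\cdot\frac{s+\beta_M}{s+\beta_\delta}}
\]
is greater than $1$ and decreases in $s$. In particular
\begin{equation}\label{bounds}
  1<W_S\le\rho(0)=\sqrt{\alpha_M\beta_M/(\alpha_\delta\beta_\delta)} .
\end{equation}
Since $\partial_gD_m=-2|h|/D_m$, we have $\partial_gf_m=\phi_mf_m$ with
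\[
  \phi_m(s)=\frac{2|h|/D_m}{s+\alpha_m}+\frac{|h|/D_m+1/2}{s+\beta_m}.
\]
This too decreases in $s$, and $\phi_\delta>\phi_M$ term by term. Locally
uniformly in $g$ we have $\phi_mf_m\le Cs^{-1/2}(1+s)^{-1}$, so we may
differentiate under the integral sign. Integrating over $s,\sigma>0$,
\begin{align*}
  F_M\,\partial_gF_\delta-F_\delta\,\partial_gF_M
  &=\iint\bigl(\phi_\delta(s)-\phi_M(\sigma)\bigr)\rho(s)\,
        f_M(s)f_M(\sigma)\,\dee s\,\dee\sigma\\
  &>\iint\bigl(\phi_M(s)-\phi_M(\sigma)\bigr)\rho(s)\,
        f_M(s)f_M(\sigma)\,\dee s\,\dee\sigma\\
  &=\frac12\iint\bigl(\phi_M(s)-\phi_M(\sigma)\bigr)
        \bigl(\rho(s)-\rho(\sigma)\bigr)f_M(s)f_M(\sigma)\,\dee s\,\dee\sigma .
\end{align*}
The last step symmetrizes in $s$ and $\sigma$, as in the usual proof of
Chebyshev's inequality \cite[\S2.17]{HLP}. The final integrand is nonnegative
because $\phi_M$ and $\rho$ both decrease. Hence $\partial_gW_S>0$.
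\end{proof}

\section{Completing the proof of Theorem \ref{thm:all}}

\begin{proof}[Proof of Theorem \ref{thm:all}(b)]
By Lemmas \ref{lem:tori} and \ref{lem:mono} we only have to place $h+M$
relative to $c_\delta$ and $c_M$. By \eqref{cm}, $h+M\le c_M$, with equality
exactly when $h\ge h_\lambda$. Next, $V_\delta(z)-(h+M)$ is negative at
$z=\pm1$, and for $|z|<1$ it equals
\[
  -(1-z^2)\Bigl(h+\frac{m_1}{1+z}+\frac{m_2}{1-z}\Bigr).
\]
By the Cauchy--Schwarz inequality the minimum of the second factor is $h-h_*$.
So $h+M-c_\delta$ has the sign of $h-h_*$.

It follows that the L interval $(c_\delta,h+M)$ is nonempty exactly when
$h>h_*$. It is the whole domain of $W_L$ if $h\ge h_\lambda$, and otherwise it
ends inside that domain. The S1 interval is $(h-\delta,c_\delta)$ if
$h\ge h_*$. If $h<h_*$ it is $(h-\delta,h+M)$, which ends inside the domain of
$W_S$. Lemma \ref{lem:mono} now gives the four rows of the table. The S2
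interval is the part of the S1 interval to the right of $h+\delta$. Since
$\delta<M$, it is nonempty exactly when $h+\delta<c_\delta$, that is, when
$h<-\delta/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
For type L use the first row of the table. In type S we have $W>1$ by
\eqref{bounds}, so every $n_k\ge1$, which excludes $11$ and $22$. Tori of both
types S1 and S2 exist over the convex set $h\le h_*$, $\delta<g-h<M$. There
$W$ is continuous in $(g,h)$, and it is unbounded on the edge $h=h_*$. If
$h\to-\infty$ with $g-h$ fixed, then $\alpha_m$ and $\beta_m$ are
$4|h|+O(1)$, so $W\to1$ by \eqref{bounds}. Hence $W$ takes every value in
$(1,\infty)$.
\end{proof}

\section{Additional remarks}

\begin{remark}
In \cite{DM} a regular torus is required to lie over a regular value of
$(G,H)$. Among the tori of Lemma \ref{lem:tori} this excludes only the S1
torus with $g=h+\delta$, which shares its level set with a collinear orbit at
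the other center. Definition \ref{def:torus} keeps that torus, as the tables
of \cite{DM} do. Discarding it removes the single number $W_S(h+\delta)$ from
the S range at that energy and changes nothing else.
\end{remark}

\begin{remark}
The length $2(p+q)$ refers, as in \cite{DM}, to the regularized period. The
deck transformation $(\lambda,\nu)\mapsto(-\lambda,-\nu)$ reverses the
rotation of $\nu$ in types L and P, and advances both oscillations by half a
period in type S. So the orbit in the plane closes earlier only in type S with
$p$ and $q$ both odd, and then it closes after $p+q$ syzygies.
\end{remark}

\begin{remark}
A shift of $(n_k)$ by an odd number of places exchanges the roles of 1 and 2
in type L. For $W=1/2$ the intercepts $1/4$ and $3/4$ give the different
cyclic words $(123)^2$ and $(132)^2$ on one torus. The uniqueness of the word
on a rational torus \cite[Lemma 2]{DM} should therefore be understood up to
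this exchange.
\end{remark}

\begin{remark}
The substitution $s=\alpha_m\cot^2\theta$ gives $F_m=4D_m^{-1/2}K(k^2)$ with
$k^2=\frac12+\frac{g+h}{2D_m}$, where $K$ is Legendre's complete integral.
This agrees with the periods $T_{\lambda3}$ and $T_{\nu o}$ of \cite{DM}.
Pinzari's theorem \cite{Pin} also includes the monotonicity of $W$ in type P.
That case plays no part in Theorems \ref{thm:per} and \ref{thm:all} and is not
reproved here.
\end{remark}

\section{Conclusion}

The syzygy sequences are Sturmian because each separated motion meets its
windows at equal intervals of regularized time. The range of their slopes
follows from one integral $F_m$, evaluated at the sum and at the difference of
the masses, together with the evidently monotone period of rotation.

\end{document}
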